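\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\der}{\partial}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
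\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gr}{\mathrm{gr}}

\title{\large{\bf The universal algebraic skeleton of a $(2+1)$-dimensional Toda type system}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The prolongations of the system $u_{xx}+u_{yy}+(e^u)_{zz}=0$ by forms $\theta\wedge\omega^k$, with $\theta$ a scalar $1$-form, are classified locally, for any finite number of pseudopotentials and coefficients of any jet order. At generic points, every nontrivial prolongation is associated with one and the same tower. This tower is a Cartan connection, flat exactly on solutions, and its skeleton is built from the formal Hamiltonian vector fields of the plane. Gauge classes of prolongations correspond bijectively to actions of the subalgebra of fields vanishing at the origin. If the exponential is replaced by an inequivalent nonlinear function, all such prolongations are trivial at generic points.
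\end{abstract}

\noindent {\bf Key words}: Toda type system, spectral problem, prolongation, skeleton, tower, Cartan connection.

\noindent {\bf 2020 MSC}: 37K10, 37K30, 53C05, 58A15, 58J72.

\section{Introduction}

Toda type systems are among the standard nonlinear models of mathematical physics, and their integrability is usually established by exhibiting a spectral problem. One spectral problem, however, reflects the choices made in finding it. An algebraic structure belongs to the equation itself only if it accounts for all of them.

The prolongation method of Wahlquist and Estabrook \cite{WE} aims at such a structure. Pseudopotentials are adjoined to the equation, and their compatibility is turned into commutation relations. In two independent variables Igonin \cite{Igonin} extended the method to coefficients of arbitrary jet order, and classified the coverings of several equations by actions of a {\em fundamental Lie algebra}. In three independent variables the prolongation forms are $2$-forms \cite{Morris}, and much less is known. Palese and Winterroth \cite{PW} proposed to interpret them through {\em towers with algebraic skeletons} in the sense of Morimoto \cite{Morimoto}.

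Their test case is the continuous Toda, or Boyer--Finley, system
\begin{equation}\label{toda}
u_{xx}+u_{yy}+(e^u)_{zz}=0\,,
\end{equation}
which governs self-dual Einstein metrics with a rotational Killing field \cite{BF} and a class of Einstein--Weyl spaces \cite{Ward}. It belongs to the family
\begin{equation}\label{family}
u_{xx}+u_{yy}+\Phi(u)_{zz}=0\,,
\end{equation}
together with the lattice approximations $\Phi=(1+u/\gamma)^{\gamma-1}$, of which $\gamma=3$ is the Fermi--Pasta--Ulam model. In \cite{PW}, forms $\theta^k_m\wedge\omega^m$ with constant matrices $\theta^k_m$ and first order coefficients lead to three operator equations. These are solved by the Bessel series of \cite{PLS}, and special choices are used to obtain finite-dimensional algebras and a Kac--Moody realization. More special skeletons appear in \cite{PW20}. Two problems are posed in \cite{PW}: to derive the system and its spectral problems from a tower with a skeleton, as a Cartan connection, and to relate skeletons to continuum Lie algebras.

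One spectral problem for \eqref{toda} is classical. It is a zero curvature representation in a Poisson algebra \cite{SV,Ward,TT}, and Morozov \cite{Morozov} recovered it from the deformed cohomology of the symmetry pseudogroup. The closest uniqueness result is due to Calderbank and Kruglikov \cite{CK}, who build on \cite{FK} and treat a large class of equations. They prove that a dispersionless Lax pair with {\em one} fibre variable is characteristic and, if it is nondegenerate, comes from an Einstein--Weyl structure. They also point out that the number of inequivalent coverings of a given equation is an open question.

Here we take $\theta$ to be a scalar form, but we let $\theta$ and $\omega^k$ depend on any finite number of pseudopotentials and of derivatives of $u$. No nondegeneracy in the pseudopotentials is assumed. The results are local and holomorphic.
\begin{itemize}
\item A prolongation of a nonlinear equation \eqref{family} is trivial wherever $\theta$ is not characteristic. If $\theta$ is characteristic, then $\Phi$ is an exponential and the prolongation equations reduce to the classical spectral problem (Theorem~\ref{th1}).
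\item For \eqref{toda}, the characteristic prolongations with $N$ pseudopotentials correspond bijectively, up to gauge equivalence, to the actions in dimension $N-1$ of the Lie algebra of formal Hamiltonian vector fields of the plane vanishing at the origin (Theorem~\ref{th2}). All of them are associated with one Cartan connection, whose curvature is the Toda system (Proposition~\ref{cartan}).
\end{itemize}
Thus special skeletons are replaced by a universal one, which turns out to be obtained by completing a continuum Lie algebra. Proposition~\ref{constant} explains why $\theta$ must be allowed to vary.

\section{Towers and prolongations for Toda type systems}

We use the terminology of \cite{Morimoto,PW}. A {\em skeleton} consists of a Lie group $\bG$, possibly of infinite dimension, and a representation of $\bG$ on $\bE=\bV\oplus\fg$ that extends the adjoint one, with $\dim\bV<\infty$. A {\em tower} with this skeleton is a principal $\bG$-bundle with an equivariant $\bE$-valued absolute parallelism that reproduces the generators of the fundamental vector fields. If $\bE$ is a Lie algebra and $\fg$ acts on it by the bracket, the tower is a {\em Cartan connection}.

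Put $s=(x+iy)/2$, $t=(x-iy)/2$ and $c=\Phi'(u)$, so that \eqref{family} reads
\[
u_{st}+(cu_z)_z=0\,.
\]
Let $\cE$ be the infinite prolongation of this equation, with total derivatives $D_s,D_t,D_z$. Its coordinates are $s,t,z$ and the derivatives $u_J$ whose multi-index does not contain both $s$ and $t$. All functions are holomorphic germs, at a fixed base point, in finitely many coordinates. We assume that $c$ and $c'=\Phi''(u)$ do not vanish at the base point.

On $\cE\times\C^N$, with pseudopotentials $\xi^k$, consider the forms
\[
\Omega^k=\theta\wedge\omega^k,\qquad
\theta=dz-\lambda\,ds-\mu\,dt,\qquad
\omega^k=d\xi^k-F^kds-G^kdt,
\]
where $\lambda,\mu,F^k,G^k$ are arbitrary functions. A term in $dz$ could be added to $\omega^k$, but it is absorbed by subtracting a multiple of $\theta$. The $\Omega^k$ vanish on a section over a solution if and only if
\begin{equation}\label{system}
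\xi_s+\lambda\xi_z=F,\qquad \xi_t+\mu\xi_z=G .
\end{equation}
This system is compatible exactly when the vector fields
\[
X=D_s+\lambda D_z+F^k\der_{\xi^k},\qquad Y=D_t+\mu D_z+G^k\der_{\xi^k}
\]
commute. The associated linear spectral problem is $X\Psi=Y\Psi=0$.

\begin{definition}
A {\em prolongation of rank $N$} is a pair $X,Y$ as above with $[X,Y]=0$. A {\em gauge equivalence} is an invertible change of the pseudopotentials, depending on the point of $\cE$, that carries one pair to another. A prolongation is {\em characteristic} if $\lambda\mu+c=0$ identically. It is {\em trivial} if $X,Y$ have common first integrals $I^0,\dots,I^N$ with $\det(D_zI,\der_\xi I)\neq0$ at the base point.
\end{definition}

A trivial prolongation says nothing about the equation. Indeed, if the $I^k$ are extended arbitrarily off $\cE$, the conditions $XI=YI=0$ define extensions of $X,Y$ that commute for every function $u$.

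In \cite{PW} constant matrices take the place of $\lambda$ and $\mu$, and they must commute \cite{PLS}. The three operator equations studied there do not involve these matrices, and they are only a part of the closure conditions. If one requires full compatibility of the pseudopotential equations, the field disappears.

\begin{proposition}\label{constant}
Let $A,B$ be constant commuting matrices, and let $F,G$ depend on $s,t,z,u,u_s,u_t,u_z,\xi$. If the system $\xi_s+A\xi_z=F$, $\xi_t+B\xi_z=G$ is compatible on $\cE$, then a change $\xi=\Xi(s,t,z,u,\xi')$ turns it into a system that does not contain $u$.
\end{proposition}

\begin{proof}
Compatibility means
\[
[B,F_\xi]=[A,G_\xi],\qquad (D_t+BD_z)F-(D_s+AD_z)G+F_\xi G-G_\xi F=0 .
\]
The coefficients of the second derivatives of $u$ in the second condition give
\begin{gather*}
F_{u_t}=G_{u_s}=0,\qquad F_{u_z}=AG_{u_t},\qquad G_{u_z}=BF_{u_s},\\
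(c+AB)(F_{u_s}-G_{u_t})=0 .
\end{gather*}
Since $c$ is not constant, $F_{u_s}=G_{u_t}=:V$, and $V$ does not depend on $u_s,u_t,u_z$. Hence $F=(u_s+Au_z)V+F_0$ and $G=(u_t+Bu_z)V+G_0$, with $F_0,G_0$ free of derivatives. The first condition now shows that $V_\xi$ commutes with $A$ and $B$.

Solve $\Xi_u=V(s,t,z,u,\Xi)$ with $\Xi=\xi'$ at the base value of $u$. The Jacobian $\Xi_{\xi'}$ commutes with $A$ and $B$, so the new system has the same matrices, and it has $V=0$. For this system the coefficients of $u_t$ and $u_s$ in the second condition give $F_u=G_u=0$.
\end{proof}

\subsection{The prolongation equations}

The following notation applies to $\cE\times\C^N$ and to the larger spaces introduced later. Let $\cO$ be the ring of germs, which is an integral domain. Let $\cC$ be the $\cO$-module of $1$-forms annihilating $X$ and $Y$. Any $\cO$-linear combination $K$ of $X,Y$ acts on $\cC$ by the Lie derivative $K\eta=i_Kd\eta$. The operator
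\[
\delta h=dh-(Xh)\,ds-(Yh)\,dt
\]
maps $\cO$ to $\cC$ and commutes with $X,Y$. We have $\theta=\delta z$ and $\omega^k=\delta\xi^k$.

The Cartan forms $\phi_J=du_J-u_{Js}ds-u_{Jt}dt-u_{Jz}dz$ span a submodule $\cC_0$. They satisfy
\begin{equation}\label{lin}
X\phi_J=\phi_{Js}+\lambda\phi_{Jz},\qquad Y\phi_J=\phi_{Jt}+\mu\phi_{Jz},\qquad \phi_{st}+D_z^2(c\phi)=0 .
\end{equation}
When $\cC_0$ is filtered by order, the associated graded module is
\[
\cO[k_s,k_t,k_z]/(k_sk_t+ck_z^2).
\]
On it $X$ and $Y$ act as multiplication by $k_X=k_s+\lambda k_z$ and $k_Y=k_t+\mu k_z$, and
\begin{equation}\label{symbol}
k_sk_t+ck_z^2=(\lambda\mu+c)k_z^2-(\mu k_X+\lambda k_Y)k_z+k_Xk_Y .
\end{equation}

Call a submodule $\cR$, stable under $X$ and $Y$, {\em $K$-free on $\{e_j\}$} if the $K^ie_j$, $i\geq0$, are an $\cO$-basis of it. The {\em degree} of an element is the largest $i$ occurring in its expansion. For any $n\times n$ matrix $M$ over $\cO$, the operator $K-M$ raises the degree of each nonzero element of $\cR^n$ by exactly one. Moreover, modulo the image of $K-M$, every element can be reduced to degree zero.

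Suppose that $\cC=\cR\oplus\langle\eta^1,\dots,\eta^n\rangle$, with $\cR$ stable and the $\eta^k$ a basis of the second summand. There are unique matrices $M_1,M_2$ such that, with $\nabla_X=X-M_1$ and $\nabla_Y=Y-M_2$,
\begin{equation}\label{pair}
\Lambda_1=\nabla_X\eta\in\cR^n,\qquad \Lambda_2=\nabla_Y\eta\in\cR^n .
\end{equation}
The commutator $[\nabla_X,\nabla_Y]$ is a matrix that sends $\eta$ into $\cR^n$, so it vanishes. Thus $\nabla_Y\Lambda_1=\nabla_X\Lambda_2$. We call the pair $\Lambda_1,\Lambda_2$ {\em exact} if it equals $\nabla_X\sigma,\nabla_Y\sigma$ for some $\sigma\in\cR^n$.

\begin{lemma}\label{frob}
Suppose that $\cR$ is $K$-free and that the pair \eqref{pair} is exact. Then $X,Y$ have first integrals $I^1,\dots,I^n$ whose differentials are a basis of $\cC/\cR$. Every first integral is a function of them.
\end{lemma}

\begin{proof}
After replacing $\eta$ by $\eta-\sigma$, the span of the $\eta^k$ is stable under $X,Y$. Since $i_Xd\eta$ and $i_Yd\eta$ lie in this span, $d\eta\equiv\Theta$ modulo the ideal generated by the $\eta^k$, with $\Theta\in(\bigwedge^2\cR)^n$. Differentiating $K\eta=M\eta$ gives $K\Theta=M\Theta$.

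Write $K^ie_j\otimes K^{i'}e_{j'}$ as $\tau_1^i\tau_2^{i'}\,e_j\otimes e_{j'}$. The leading part of $K-M$ on $(\cR\otimes\cR)^n$ is then multiplication by $\tau_1+\tau_2$, which is injective. Hence $\Theta=0$. The $\eta^k$ involve only finitely many coordinates, so the Frobenius theorem shows that their span is generated by differentials $dI^k$. These annihilate $X$ and $Y$.

If $h$ is a first integral, then $dh\in\cC$ and $K\,dh=0$. The component of $dh$ in $\cR$ is therefore zero, and $h$ is a function of the $I^k$.
\end{proof}

\begin{theorem}\label{th1}
Consider a prolongation of \eqref{family} of any rank and any order.
\begin{enumerate}
\item[\rm(i)] If $\lambda\mu+c\neq0$ at the base point, the prolongation is trivial.
\item[\rm(ii)] If the prolongation is characteristic, then $\Phi''/\Phi'$ is constant, so an affine change of $u$ turns \eqref{family} into \eqref{toda}. After this change,
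\begin{equation}\label{forced}
\mu=-e^u/\lambda,\qquad X\lambda=\lambda u_s,\qquad Y\lambda=-e^uu_z .
\end{equation}
\end{enumerate}
\end{theorem}

A prolongation that is not characteristic satisfies the hypothesis of (i) on a dense open set. Part (i) is a symbol argument, like the proof of the characteristic property in \cite{CK}.

\begin{proof}[Proof of {\rm(i)}]
By \eqref{symbol}, the forms $X^iY^j\phi$ and $X^iY^j\phi_z$ are a basis of $\cC_0$. So $\cC_0$ is both $X$-free and $Y$-free. Take $\cR=\cC_0$ and $\eta=(\theta,\omega^1,\dots,\omega^N)$.

Subtracting an exact pair, we may assume that $\Lambda_1$ has degree zero in $X$. Then so does $\nabla_X\Lambda_2=\nabla_Y\Lambda_1$, which forces $\Lambda_2=0$. Now $\nabla_Y\Lambda_1=0$ gives $\Lambda_1=0$. Lemma~\ref{frob} applies, and $dI\equiv(D_zI)\theta+(\der_{\xi^k}I)\omega^k$ modulo $\cC_0$ gives the condition on the determinant.
\end{proof}

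\begin{proof}[Proof of {\rm(ii)}]
Now $\lambda$ and $\mu$ are units. We extend scalars to the fraction field $\cK$ of $\cO$ and put
\begin{gather*}
K=\mu X+\lambda Y,\qquad \kappa=X\mu=Y\lambda,\qquad \epsilon=K\log\lambda-2\kappa,\\
c_z=c'u_z,\qquad \ell=c'/c,\qquad r=\lambda^2/c .
\end{gather*}
Then
\begin{equation}\label{KX}
[K,X]=\epsilon X-(X\log\lambda)K .
\end{equation}
Applying $\delta$ to $\lambda\mu+c=0$, and using $\delta u=\phi+u_z\theta$, we find
\begin{equation}\label{eik}
(K+c_z)\theta=-c'\phi .
\end{equation}

{\em Step 1: a filtration of $\cC_0$.} Write $\phi_k=D_z^k\phi$, $e_{2k}=\phi_k$ and $e_{2k+1}=X\phi_k$. In the variables $k_X$, $k_z$ and $\mu k_X+\lambda k_Y$, the polynomial \eqref{symbol} is quadratic in $k_X$ with a unit as leading coefficient. Hence $\cC_0$ is $K$-free on the $e_j$. Let $\cF_n$ be the span of the $K^ie_j$ with $j\leq n$.

From \eqref{lin} and $\lambda\mu=-c$ we get
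\[
XY\phi_k\equiv\bigl(K+\kappa-(k+2)c_z\bigr)\phi_{k+1}\pmod{\cF_{2k}} .
\]
Substituting $Y=\lambda^{-1}(K-\mu X)$ gives
\begin{equation}\label{X2}
X^2\phi_k\equiv r\bigl(K+\kappa-(k+2)c_z\bigr)\phi_{k+1}\pmod{\cF_{2k+1}} .
\end{equation}
Thus $X\cF_n\subset\cF_{n+1}$. Each quotient $\gr_n=\cF_n/\cF_{n-1}$ is free of rank one over the ring of operators $\cK[K]$. The induced map $X:\gr_n\to\gr_{n+1}$ is $\cK$-linear, and $XK=(K-\epsilon)X$ by \eqref{KX}.

{\em Step 2: a consequence of finite rank.} The space $\cC/\cC_0$ has dimension $N+1$. So there is a monic operator $R\in\cK[X]$, of least order $n\geq1$, with $R\theta\in\cC_0$. Let $\cD_j$ denote the operators in $X,K$ of order at most $j$ in $X$. By \eqref{KX},
\[
(K+c_z-n\epsilon)R=R'(K+c_z)+R'',
\]
where $R'-X^n\in\cD_{n-1}$ and $R''\in\cK[X]$ has order less than $n$. Apply this identity to $\theta$. By \eqref{eik}, $R''\theta\in\cC_0$, so $R''=0$ and
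\[
(K+c_z-n\epsilon)R\theta=-R'(c'\phi)\in\cF_n .
\]
The operator $K+c_z-n\epsilon$ is injective on every $\gr_j$. Hence $R\theta\in\cF_n$, and
\[
c'X^n\phi\in(K+c_z-n\epsilon)\,\gr_n .
\]
Applying $X$ gives the same statement for $n+1$, so we may assume that $n=2k$ with $k\geq2$.

By \eqref{X2}, in $\gr_{2k}$ we have
\begin{gather*}
X^{2k}\phi=r(K+a_0)\,r(K+a_1)\cdots r(K+a_{k-1})\,\phi_k,\\
a_j=\kappa-(j+2)c_z-2(k-1-j)\epsilon .
\end{gather*}
Put $a_*=c_z-2k\epsilon$. For a function $h$, the operator $hr(K+a_j)$ is congruent modulo $(K+a_*)\cK[K]$ to the function $-(K+a_*-a_j)(rh)$. The condition above therefore says that $h_k=0$, where
\[
h_0=c',\qquad h_{j+1}=\bigl(K+(j+3)c_z-\kappa-2(j+1)\epsilon\bigr)(rh_j).
\]
Set $h_j=c'r^jW_j$, $m=\kappa+c_z$ and $U=3c_z+K\log c$. Since $K\log r-2\epsilon=4\kappa-K\log c$, we obtain
\begin{equation}\label{W}
W_0=1,\qquad W_{j+1}=\bigl(K+3m+K\log\ell+j(4m-U)\bigr)W_j ,
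\end{equation}
and $W_j=0$ for all $j\geq k$.

{\em Step 3: a Riccati equation.} From $\lambda\mu=-c$ we have
\begin{equation}\label{first}
\mu X\lambda=-Xc-\lambda\kappa,\qquad \lambda Y\mu=-Yc-\mu\kappa .
\end{equation}
Applying $XY$ to $\lambda\mu=-c$ and using \eqref{first} gives
\[
K\kappa+2\kappa^2-\kappa K\log c+c\,XY\log c=0 .
\]
The field equation gives $XYu=Ku_z+\kappa u_z-c'u_z^2$. We also have
\begin{gather*}
XY\log c=\ell\,XYu+\ell'\,(Xu)(Yu),\\
c'Ku_z=Kc_z-c_zK\log c-c\ell'u_zKu,\\
(Xu)(Yu)-u_zKu=u_su_t+cu_z^2 .
\end{gather*}
Substitution yields
\[
(K-U)m=-2m^2-c\ell'(u_su_t+cu_z^2).
\]
Put $T=\frac13K\log\ell$, $\hat m=m+T$ and $\hat U=U+4T$. This equation and \eqref{W} become
\begin{equation}\label{ric}
(K-\hat U)\hat m=-2\hat m^2+S_0,\qquad W_{j+1}=(K-j\hat U)W_j+(4j+3)\hat mW_j,
\end{equation}
where
\[
S_0=KT-UT-2T^2-c\ell'(u_su_t+cu_z^2).
\]

{\em Step 4: conclusion.} Define $S_{i+1}=(K-(i+2)\hat U)S_i$. Give $\hat m$ weight $1$ and $S_i$ weight $i+2$. By \eqref{ric} and induction, $W_j$ is a polynomial of weight $j$ in $\hat m,S_0,S_1,\dots$ with constant coefficients. Its coefficient of $\hat m^j$ is $3\cdot5\cdots(2j+1)$. For $j\geq2$, its coefficient of $S_{j-2}$ is $3$. Since $W_j=0$ for $j\geq k$, all the $S_i$ are polynomials in finitely many functions. Their differentials thus span a finite-dimensional space over $\cK$.

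On the other hand, $K\lambda=-Xc$ by \eqref{first}. So $S_i$ is given by an expression in $\lambda$ and the derivatives of $u$ of order at most $i+2$. In this expression the coefficient of $\der_t^{i+2}u$ is $\lambda^{i+2}\ell'/(3\ell)$. If $\ell'$ were not identically zero, the $dS_i$ together with $d\lambda$ would span an infinite-dimensional space.

Hence $\ell$ is constant. Then $T=0$, all the $S_i$ vanish, and $W_k=0$ gives $m=0$. For $c=e^u$ this is $Y\lambda=-e^uu_z$, and \eqref{first} gives $X\lambda=\lambda u_s$.
\end{proof}

In particular, for $\gamma\neq0,1,2$ the models $\Phi=(1+u/\gamma)^{\gamma-1}$ have only trivial prolongations at generic points, whatever the rank and the order. For \eqref{toda}, a real form $\theta$ has $\mu=\bar\lambda$ and $\lambda\mu+e^u>0$. Nontrivial prolongations are therefore necessarily complex.

\subsection{Skeletons}

From now on $\Phi=e^u$. Let $\cB=\cE\times\C^*$, with last coordinate $p=e^q$. The classical spectral problem is given by the fields
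\begin{equation}\label{lax}
X_0=D_s+pD_z+pu_s\,\der_p,\qquad Y_0=D_t-\frac{e^u}{p}D_z-e^uu_z\,\der_p .
\end{equation}
For an arbitrary function $u$, their commutator is $-p\,(u_{st}+(e^u)_{zz})\der_p$.

Consider the Lie algebras
\[
\fh=\C[[a,b]]/\C,\qquad \{h,k\}=h_bk_a-h_ak_b,\qquad \fg=\fm^2\subset\fh ,
\]
where $\fm=(a,b)$. They consist of the formal Hamiltonian vector fields of the plane and of those vanishing at the origin. Let $\bG$ be the group of formal area-preserving maps fixing the origin. It is the inverse limit of Lie groups $\bG_l$ with Lie algebras $\fg/\fm^l$, and a function on $\bG$ means a function on some $\bG_l$. Our skeleton is
\[
\bE=\C^2\oplus\fh=\bV\oplus\fg,\qquad \bV=\C^2\oplus\langle a,b\rangle ,
\]
with $\C^2$ central and with the adjoint action of $\bG$.

Write $\hat h=\sum_k(D_z^kh)\,a^k/k!$ and define the $\fh$-valued form
\begin{gather*}
\cA=H_1\,ds+H_2\,dt-b\,dz+a\,dq,\\
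H_1=pe^b-\int_0^a\hat u_s\,da,\qquad H_2=p^{-1}e^{\hat u-b}.
\end{gather*}
This is the zero curvature representation of \cite{SV,TT}, expanded about a moving point as in the formal geometry of Gelfand and Kazhdan \cite{GK}. The series $\alpha=\cA(X_0)$ and $\beta=\cA(Y_0)$ lie in $\fg$:
\begin{align*}
\alpha&=p(e^b-1-b)-\int_0^a(\hat u_s-u_s)\,da,\\
\beta&=p^{-1}\bigl(e^{\hat u-b}-e^u(1+u_za-b)\bigr).
\end{align*}

\begin{proposition}\label{cartan}
Let $u(s,t,z)$ be any holomorphic function, and let $\bZ$ be the manifold with coordinates $s,t,z,q$. The form
\[
\varpi=\bigl(ds,\ dt,\ g^{-1}dg+\mathrm{Ad}(g)^{-1}\cA\bigr)
\]
makes $\bZ\times\bG$ a tower with skeleton $\bE$, and it is a Cartan connection. It is flat if and only if $u$ solves the Toda system.
\end{proposition}

\begin{proof}
Modulo $\fg$ we have $\cA\equiv a\,\delta q-b\,\delta z$, and $ds,dt,\delta z,\delta q$ are a coframe on $\bZ$. So $\varpi$ is an absolute parallelism. It is equivariant and reproduces the generators by construction.

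Modulo constants, $D_zH_i=\der_aH_i$, $\der_qH_i=\der_bH_i$ and $\{b,a\}=0$. Hence only the $ds\wedge dt$ component of the curvature can be nonzero. Since $\{H_1,H_2\}=(e^{\hat u})_z-\hat u_sH_2$ and $D_sH_2=\hat u_sH_2$,
\[
d\cA+\tfrac12\{\cA,\cA\}=\Bigl(\int_0^a\bigl(\hat u_{st}+(e^{\hat u})_{zz}\bigr)da\Bigr)ds\wedge dt .\qedhere
\]
\end{proof}

In particular, $X_0\beta-Y_0\alpha+\{\alpha,\beta\}=0$ on $\cB$. By an {\em action} of $\fg$ on $(\C^n,0)$ we mean a homomorphism $\rho$ from $\fg$ to the germs of holomorphic vector fields that vanishes on some $\fm^l$. Each action defines a characteristic prolongation of rank $n+1$ {\em associated with the tower}:
\[
\cT_\rho:\qquad X=X_0+\rho(\alpha),\qquad Y=Y_0+\rho(\beta).
\]
Our main result is that there are no others.

\begin{theorem}\label{th2}
Every characteristic prolongation of the Toda system \eqref{toda} has rank $N\geq1$ and is gauge equivalent to $\cT_\rho$ for some action $\rho$ of $\fg$ on $(\C^{N-1},0)$. The gauge equivalences from $\cT_\rho$ to $\cT_{\rho'}$ are exactly the maps $(p,\xi)\mapsto(p,\Psi(\xi))$, where $\Psi$ is an isomorphism of the two actions. None of the $\cT_\rho$ is trivial.
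\end{theorem}

The proof shows that the pseudopotentials can be integrated once they are pulled back to the tower. Let $\cP=\cB\times\bG$, with the commuting fields
\[
X=X_0+\alpha^L,\qquad Y=Y_0+\beta^L .
\]
Here $h^L$ and $h^R$ denote the left and right invariant fields of $h\in\fg$. On $\cP$ we keep the notation
\[
\lambda=p,\qquad \mu=-e^u/p,\qquad \kappa=-e^uu_z,\qquad K=\mu X+\lambda Y .
\]

The $\fh$-valued form $f=g^{-1}dg-\cA$ annihilates $X$ and $Y$. Put $\nu=e^b-1$ and expand
\[
f=\sum_i f^{(i)}\frac{a^i}{i!},\qquad f^{(i)}=\sum_jf_{ij}\nu^j,\qquad f_{00}=0,\qquad f_j=f_{0j}.
\]
Thus $f_{01}=\delta z$ and $f_{10}=-\delta q$. The $\phi_J$ and the $f_{ij}$ form a basis of the module $\cC$ of $\cP$. Let $\cQ$ be their span over the functions on $\cB$. We use the same letter after extension of scalars.

The Maurer--Cartan equation and the curvature formula above give, modulo terms constant in $a,b$,
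\begin{equation}\label{Xf}
Xf=-\{\alpha,f\}-\int_0^a\hat\phi_s\,da,\qquad Yf=-\{\beta,f\}+H_2\hat\phi .
\end{equation}
So $\cQ$ is stable under $X,Y$. At $a=0$ these equations read
\begin{equation}\label{f0}
Xf^{(0)}=-\lambda\nu f^{(1)},\qquad
Yf^{(0)}=\frac{\mu\nu}{1+\nu}\bigl(f^{(1)}+\phi\bigr)+\frac{\kappa}{\lambda}\,\nu\,\der_\nu f^{(0)} .
\end{equation}
Eliminating $f^{(1)}$ and taking the coefficient of $\nu^{j+1}$, we find
\begin{equation}\label{chain}
\mu Xf_{j+1}+\lambda Y(f_j+f_{j+1})=\kappa\bigl(jf_j+(j+1)f_{j+1}\bigr),\qquad j\geq1 .
\end{equation}

\begin{lemma}\label{free}
The module $\cQ$ is $K$-free on $f_1,f_2,\dots$. Its associated graded module is the module of polynomials in two variables $\tau,w$, graded by the degree in $\tau$. Under this identification $f_j=w^{j-1}$, and $X,Y,K$ act as multiplication by
\[
\tau(1+w)/\mu,\qquad -\tau w/\lambda,\qquad \tau .
\]
The functions $\zeta_{ij}=X^iY^jz$ on $\cB$ are algebraically independent.
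\end{lemma}

\begin{proof}
Filter $\cQ$ by $\deg f_{ij}=i$ and $\deg\phi_J=|J|+1$. For $i\geq1$, equation \eqref{Xf} gives, modulo terms of degree at most $i$,
\begin{equation}\label{fi}
Xf^{(i)}\equiv-\lambda\nu f^{(i+1)}-\phi_{sz^{i-1}},\qquad
Yf^{(i)}\equiv\frac{\mu}{1+\nu}\bigl(\nu f^{(i+1)}-\phi_{z^i}\bigr).
\end{equation}
Parametrize the cone $k_sk_t+e^uk_z^2=0$ by
\[
k_s=\frac{\tau(1+w)^2}{\mu},\qquad k_t=\frac{\tau w^2}{\lambda},\qquad k_z=-\frac{\tau w(1+w)}{\lambda\mu}.
\]
Then $k_X=\tau(1+w)/\mu$ and $k_Y=-\tau w/\lambda$. Define a linear map on the graded module by
\[
\phi_J\mapsto\frac{\tau k^J}{\lambda\mu},\qquad
f^{(0)}\mapsto\frac{\nu}{1-\nu w},\qquad
f^{(i)}\mapsto-\frac{\tau(1+w)k_z^{i-1}}{\lambda\mu(1-\nu w)}\quad(i\geq1).
\]
Substitute in \eqref{lin}, \eqref{f0} and \eqref{fi}, using
\[
k_X+\lambda\nu k_z=k_X(1-\nu w),\qquad k_Y-\frac{\mu\nu k_z}{1+\nu}=k_Y\frac{1-\nu w}{1+\nu}.
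\]
This shows that the map turns $X,Y$ into multiplication by $k_X,k_Y$.

In degree $0$ the map sends $f_j$ to $w^{j-1}$. In degree $i\geq1$ it sends the $2i-1$ basis forms $\phi_J$ to unit multiples of $\tau^iw^k(1+w)^{2i-2-k}$, $0\leq k\leq2i-2$. These are a basis of the polynomials of degree at most $2i-2$ in $w$. It sends $f_{ij}$, $j\geq0$, to a unit multiple of $\tau^iw^{i-1+j}(1+w)^i$, which has degree $2i-1+j$ in $w$. So the map is bijective. As $K$ acts by $\tau$, the $K^if_j$ form a basis of $\cQ$.

Finally, the leading term of $\delta\zeta_{ij}=X^iY^jf_1$ is a unit multiple of $\tau^{i+j}(1+w)^iw^j$. These polynomials are linearly independent, and hence so are the $d\zeta_{ij}$.
\end{proof}

The next lemma is the reason why the tower cannot be extended further. Its proof reduces a generic statement about a linear system of finite type to one example. Kruglikov and Matveev \cite{KM} used such a reduction for integrals of geodesic flows.

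\begin{lemma}\label{exact}
Extend $X,Y$ to commuting fields on $\cP\times\C^n$ that project to those on $\cP$. Let $\nabla_X=X-M_1$ and $\nabla_Y=Y-M_2$ commute. Then every pair $\Lambda_1,\Lambda_2\in\cQ^n$ with $\nabla_Y\Lambda_1=\nabla_X\Lambda_2$ is exact.
\end{lemma}

\begin{proof}
{\em Step 1: reduction to a first order equation.} Subtracting an exact pair, we may assume that $\mu\Lambda_1+\lambda\Lambda_2$ has degree zero. We show that the pair then vanishes.

Let $i$ be the larger of the two degrees, and let $\bar\Lambda_1,\bar\Lambda_2$ be the parts of degree $i$. By Lemma~\ref{free}, the hypothesis gives
\[
w\mu\bar\Lambda_1+(1+w)\lambda\bar\Lambda_2=0 .
\]
If $i\geq1$, we also have $\mu\bar\Lambda_1+\lambda\bar\Lambda_2=0$, so both parts vanish, which is absurd. Thus $i=0$, and there is a polynomial $\chi=\sum_{j\geq1}\chi_jw^{j-1}$, with $\chi_j\in\cO^n$, such that
\[
\Lambda_1=\lambda\sum_j\chi_j(f_j+f_{j+1}),\qquad \Lambda_2=-\mu\sum_j\chi_jf_{j+1}.
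\]
By \eqref{chain} and $Y\lambda=X\mu=\kappa$, the equation $\nabla_Y\Lambda_1=\nabla_X\Lambda_2$ becomes
\[
\bigl(\mu w\nabla_X+\lambda(1+w)\nabla_Y+\kappa w(1+w)\der_w+\kappa(2+4w)\bigr)\chi=0 .
\]
For $\psi=w^2(1+w)^2\chi$ this is
\begin{equation}\label{psi}
\bigl(\zeta_{01}\,w\nabla_X+\zeta_{10}(1+w)\nabla_Y+\zeta_{11}\,w(1+w)\der_w\bigr)\psi=0 .
\end{equation}
Fix $d$ such that $\psi=\sum_{k=1}^d\psi_kw^k$. We must prove that $\psi=0$.

{\em Step 2: an example.} Consider the scalar equation
\begin{equation}\label{model}
\bigl(\zeta_t\,w\der_s+\zeta_s(1+w)\der_t+\zeta_{st}\,w(1+w)\der_w\bigr)\psi=0,\qquad \zeta=st+\tfrac12s^2 .
\end{equation}
We claim that it has no nonzero solution $\sum_{k=1}^d\psi_kw^k$ whose coefficients are formal power series at $(s,t)=(1,0)$. In the variables $s$ and $v=s+t$, it reads
\[
(v\der_v+k)\psi_k=-(s\der_s+s\der_v+v\der_v+k-1)\psi_{k-1}.
\]
The first nonzero coefficient is $\psi_{k_0}=h(s)v^{-k_0}$, with $k_0\geq1$ and $h\neq0$. By induction, each $\psi_k$ is a combination of $v^{-k_0},\dots,v^{-k}$ whose coefficients are polynomials in $\log v$ over $\C[[s-1]]$.

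Let $\Pi_k$ be the coefficient of $v^{-k}$ in $\psi_k$, and let a prime denote the derivative in $\log v$. For $k>k_0$,
\[
\Pi_k'=s\bigl((k-1)\Pi_{k-1}-\Pi_{k-1}'\bigr).
\]
Since $k-1\geq1$, the right side is nonzero whenever $\Pi_{k-1}$ is. The series $v^{-i}(\log v)^j$ are linearly independent, so $\psi_k\neq0$ for all $k\geq k_0$. This contradicts $\psi_{d+1}=0$ and proves the claim.

{\em Step 3: passage to the general case.} Differentiate \eqref{model} up to order $l-1$ in $s,t$, for an arbitrary function $\zeta$. The result is a homogeneous linear system for the $l$-jets of $\psi_1,\dots,\psi_d$. Its matrix $\mathsf M_l$ is a universal linear function of the derivatives of $\zeta$. Let $\cS_l$ be its kernel for the example, at the point $(1,0)$.

An element of the kernel of the projection $\cS_l\to\cS_{l-1}$ is a homogeneous polynomial of degree $l$ in $s-1,t$ annihilated by $w\der_s+(1+w)\der_t$. It therefore equals
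\[
h(w)\bigl((1+w)(s-1)-wt\bigr)^l
\]
with $h$ rational. Both $hw^l$ and $h(1+w)^l$ are polynomials of degree at most $d$, so $h=0$ if $l>d$. Thus the projections are injective for $l>d$, and hence bijective for large $l$. Their inverse limit is the space of formal solutions, which is zero by Step 2. So $\cS_l=0$ for large $l$.

Consequently $\mathsf M_l$ has a minor, of size equal to the number of unknowns, that is a nonzero polynomial in the derivatives of $\zeta$. Now apply the operators $\nabla_X^i\nabla_Y^j$, $i+j<l$, to \eqref{psi}. The Leibniz rule shows that each component of the vectors $\nabla_X^i\nabla_Y^j\psi_k$ solves the system with matrix $\mathsf M_l(\zeta_{ij})$. By Lemma~\ref{free}, the minor is a nonzero element of the domain $\cO$. Hence $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
{\em Step 1: $\lambda$ is one of the pseudopotentials.} By \eqref{forced}, the map $\cE\times\C^N\to\cB$ defined by $p=\lambda$ sends $X,Y$ to $X_0,Y_0$. Let $\cJ\subset\cO$ be the ideal generated by the derivatives $\der_{\xi^k}\lambda$, with $\cJ=0$ if $N=0$. Differentiating \eqref{forced} in $\xi^k$ shows that $\cJ$ is stable under $X,Y$.

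Suppose that $\cJ\neq\cO$, and extend scalars to $\cO/\cJ$. The pull-back of forms maps the submodule $\cC_0\oplus\langle\delta z,\delta q\rangle$ of $\cQ$ to $\cC/\cJ\cC$, and it commutes with $K$. Its kernel is generated by one nonzero element
\[
\eta=\delta q-(D_z\log\lambda)\,\delta z-\sigma,\qquad \sigma\in\cC_0 .
\]
So $K\eta$ is a multiple of $\eta$. This is impossible, because $\cQ$ remains $K$-free over $\cO/\cJ$ and $K$ raises degrees.

Hence $N\geq1$ and $\der_\xi\lambda\neq0$ at the base point. Take $p=\lambda$ as one pseudopotential, and call the others $\xi^1,\dots,\xi^n$, where $n=N-1$. The prolongation becomes
\[
X=X_0+F^k\der_{\xi^k},\qquad Y=Y_0+G^k\der_{\xi^k}.
\]

{\em Step 2: construction of the action.} On $\cP\times\C^n$ consider the commuting fields
\[
\tilde X=X+\alpha^L,\qquad \tilde Y=Y+\beta^L .
\]
Here $\cC=\cQ\oplus\langle\delta\xi^1,\dots,\delta\xi^n\rangle$. By Lemmas~\ref{frob}, \ref{free} and \ref{exact}, there are first integrals $I=(I^1,\dots,I^n)$ with $\det\der_\xi I\neq0$, and all first integrals are functions of them. We take the base point to have $g=e$, and normalize $I$ to vanish there.

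For $h\in\fg$, the field $h^R$ commutes with $\tilde X,\tilde Y$. So $h^RI$ is again a vector of first integrals, and
\[
h^RI=-\rho(h)(I)
\]
for a unique germ of vector field $\rho(h)$ on $(\C^n,0)$. Since $h\mapsto-h^R$ is a homomorphism, so is $\rho$. It vanishes on $\fm^l$ for some $l$, because $I$ factors through some $\bG_l$.

Put $\xi'=I|_{g=e}$. This is an invertible change of pseudopotentials. At $g=e$ the left and right invariant fields agree, so $\tilde XI=\tilde YI=0$ gives
\[
X\xi'=\rho(\alpha)(\xi'),\qquad Y\xi'=\rho(\beta)(\xi').
\]
The prolongation is therefore gauge equivalent to $\cT_\rho$.

{\em Step 3: uniqueness and nontriviality.} An action $\rho$ integrates to a local right action $\xi\cdot g$ of some $\bG_l$. For $\cT_\rho$ the components of $\xi\cdot g^{-1}$ are first integrals of $\tilde X,\tilde Y$, and they can be taken as $I$.

A gauge equivalence from $\cT_\rho$ to $\cT_{\rho'}$ preserves $p=Xz$. If it sends $\xi$ to $\xi'$, then $\xi'\cdot g^{-1}$ is a vector of first integrals. So $\xi'\cdot g^{-1}=\Psi(\xi\cdot g^{-1})$ for some map $\Psi$. At $g=e$ we get $\xi'=\Psi(\xi)$, and the same identity then says that $\Psi$ is equivariant. Conversely, an isomorphism of actions clearly gives a gauge equivalence.

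Finally, a first integral of $\cT_\rho$ is a function of $\xi\cdot g^{-1}$ that does not depend on $g$. It is therefore a function of $\xi$ alone and is annihilated by $D_z$. So $\cT_\rho$ is not trivial.
\end{proof}

\subsection{Finite-dimensional and continuum Lie algebras}

By Theorem~\ref{th2}, the Lie algebra $\rho(\fg)$ is a gauge invariant of a characteristic prolongation. We can now describe these algebras and list the prolongations of low rank.

\begin{corollary}
The algebra $\rho(\fg)$ is either zero or a perfect semidirect product of $\mathfrak{sl}_2(\C)$ with a finite-dimensional nilpotent ideal. Every algebra $\fg/\fm^l$ occurs.

Up to gauge equivalence, \eqref{lax} is the only characteristic prolongation of rank one. One of rank two is a germ of the extension of \eqref{lax} by $X\xi=Y\xi=0$, or of its extension by
\begin{equation}\label{riccati}
X\xi=u_{sz}-p\,\xi^2,\qquad Y\xi=-\frac{e^u}{p}\bigl(u_{zz}+(u_z-\xi)^2\bigr),\qquad \xi\in\C\mathrm{P}^1 .
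\end{equation}
\end{corollary}

\begin{proof}
The quadratic polynomials form a copy of $\mathfrak{sl}_2(\C)$, and the ideal $\fm^3/\fm^l$ is nilpotent. The homogeneous polynomials of each degree $k\geq2$ form a nontrivial irreducible $\mathfrak{sl}_2(\C)$-module. Hence $\fg/\fm^l$ is perfect, and $\rho=0$ if $\rho$ vanishes on $\mathfrak{sl}_2(\C)$. The algebra $\fg/\fm^l$ acts faithfully on $\bG_l$.

In rank one there is only the zero action. In rank two we use Lie's classification: a nonzero perfect finite-dimensional Lie algebra of germs of vector fields on a line is the projective algebra. So a nonzero $\rho$ vanishes on $\fm^3$ and is a germ of the action of the fields $h_b\der_a-h_a\der_b$ on the slope $\xi=b/a$. The quadratic parts of $\alpha$ and $\beta$ are
\[
\tfrac12(pb^2-u_{sz}a^2),\qquad \frac{e^u}{2p}\bigl((u_za-b)^2+u_{zz}a^2\bigr),
\]
and they give \eqref{riccati}.
\end{proof}

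In particular, $\mathfrak{sl}_2(\C)$ is the only Kac--Moody algebra that occurs as $\rho(\fg)$. A Kac--Moody structure is present in the full skeleton, but it is of continuum type. As in \cite{SV}, put
\[
Z_{\pm1}(\varphi)=\varphi(a)e^{\pm b},\qquad Z_0(\varphi)=\varphi'(a).
\]
These elements of $\fh$ satisfy $\{Z_0(\varphi),Z_0(\psi)\}=0$ and
\[
\{Z_{+1}(\varphi),Z_{-1}(\psi)\}=Z_0(\varphi\psi),\qquad
\{Z_0(\varphi),Z_{\pm1}(\psi)\}=\mp Z_{\pm1}(\varphi''\psi).
\]
These are the defining relations of the local part of the continuum Lie algebra with Cartan operator $-d^2/da^2$. Since $\{e^{\pm b},\varphi e^{nb}\}=\pm\varphi'e^{(n\pm1)b}$, this local part generates the span of all $\varphi(a)e^{nb}$, $n\in\mathbb{Z}$, which is dense in $\fh$. The elements $L_n=ae^{nb}$ satisfy $\{L_n,L_m\}=(n-m)L_{n+m}$, and so span the Virasoro algebra without central charge.

The realization just recalled is known. What Theorems~\ref{th1} and \ref{th2} add is that it is forced by the equation: every nontrivial prolongation is, at generic points, induced from the isotropy subalgebra $\fg$ of this completed continuum algebra. For the class of prolongations considered here, this answers the two problems of \cite{PW} recalled in the Introduction.

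Some cases lie outside our results. Matrix forms $\theta^k_m$ that are not scalar have been treated only when they are constant and the coefficients are of first order. We have also assumed that $\theta(\der_z)\neq0$, which excludes the two characteristic directions $ds$ and $dt$, that is, the values $p=\infty$ and $p=0$. The classification in these cases, and the global classification, remain open.

\end{document}
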